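\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[margin=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{\textbf{A Short Proof of the Regularity of\\ Polyharmonic Almost Complex Structures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He and Jiang proved that weakly $m$-harmonic almost complex structures on a compact almost Hermitian manifold $M^{2m}$ are smooth when $m=2,3$. We give a short proof that works for every $m\geq 2$. H\"older continuity comes from a single test function and hole filling. Smoothness then follows, in every dimension $n\geq 2m$, from a pointwise bound for the derivatives of order $m$.
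\end{abstract}

\section{Introduction}

Let $(M^n,g)$ be a compact Riemannian manifold without boundary that carries a compatible almost complex structure. Write $\nabla$ for the Levi-Civita connection and $\Delta=\operatorname{tr}\nabla^2$. For $m\geq1$ and a section $J$ of $\operatorname{End}(TM)$, put
\begin{equation}
\E_m(J)=\int_M|PJ|^2\,dV,\qquad
P=\begin{cases}\Delta^{k},& m=2k,\\ \nabla\Delta^{k-1},& m=2k-1.\end{cases}
\end{equation}
Among compatible almost complex structures, the critical points of $\E_m$ solve $[\Delta^mJ,J]=0$. The weak form of this system is as follows.

\begin{definition}
The space $W^{m,2}(\J_g)$ consists of the $W^{m,2}$ sections $J$ of $\operatorname{End}(TM)$ with
\begin{equation}\label{eq:constraint}
J^2=-id,\qquad J^*=-J\qquad\text{almost everywhere}.
\end{equation}
Such a $J$ is \emph{weakly $m$-harmonic} if, for every smooth section $T$ of $\operatorname{End}(TM)$,
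\begin{equation}\label{eq:weak}
\int_M\langle PJ,P[J,T]\rangle\,dV=0.
\end{equation}
\end{definition}

We prove the following results.
\begin{itemize}
\item \textbf{Theorem \ref{thm:exist}}: The functional $\E_m$ attains its infimum on $W^{m,2}(\J_g)$, and its minimizers are weakly $m$-harmonic.
\item \textbf{Theorem \ref{thm:holder}}: If $m\geq2$ and $n=2m$, every weakly $m$-harmonic almost complex structure is H\"older continuous.
\item \textbf{Theorem \ref{thm:smooth}}: If $m\geq1$ and $n\geq2m$, every H\"older continuous weakly $m$-harmonic almost complex structure is smooth.
\end{itemize}
These are the three main results of He and Jiang \cite{HJ}, except that the second, which is the central one, is proved there only for $m\in\{2,3\}$. We know of no earlier proof for $m\geq4$. The first is routine and is included for completeness. For the geometric background, see \cite{He1,He2}.

The model for such results is H\'elein's theorem on harmonic maps from surfaces into spheres \cite{Helein}. Biharmonic maps into spheres were treated by Chang, Wang and Yang \cite{CWY}. Polyharmonic maps into spheres were treated by Goldstein, Strzelecki and Zatorska-Goldstein \cite{GSZ}, using conservation laws and Riesz potentials. The results for general targets \cite{GS} and for even order systems with antisymmetric potentials \cite{dLG,HL,GX} rest on the construction of a gauge. He and Jiang rewrite $[\Delta^mJ,J]=0$ in a special divergence form. This takes a separate computation for each $m$, and it is the reason for their restriction to $m\leq3$. They then derive a decay estimate for all systems of that form from Calder\'on--Zygmund theory and convolution inequalities in Lorentz spaces.

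Our proof of Theorem \ref{thm:holder} bypasses both steps. On a Euclidean ball where $J$ has small scale-invariant energy $E$, it runs as follows. The equation says that $J\,PJ$ is orthogonal to $PS$ for all test functions $S$, up to an error of order $E^2$. The form $J\,dJ$ is closed up to the quadratic term $dJ\wedge dJ$, so $J\,PJ$ is itself equal to some $PT$, up to an error of the same order. Testing with a cut-off of $T$ gives decay of the energy. Only the Leibniz rule, Plancherel's theorem and the inequalities of H\"older, Sobolev and Poincar\'e are needed. A curved metric adds an error proportional to the radius of the ball.

Several ideas here are borrowed. The cancellation behind \eqref{eq:conservation} is observed in \cite[Proposition 4.6]{HJ}, where it is used to pass to weak limits. It is the analogue of the conservation laws in \cite{Helein,GSZ}. The closest earlier method is that of Da Lio and Rivi\`ere \cite{DR} and Schikorra \cite{S1,S2} for fractional harmonic maps into spheres and $SO(N)$. They control the tangential part of the top derivative by the equation and the normal part by the constraint; see in particular \cite[Section 2]{S2}, where this is combined with a Hodge decomposition. Their arguments need compensation or commutator estimates, which for integer $m\geq2$ we can replace by H\"older's inequality. Hole filling is due to Widman \cite{Widman}.

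In \cite{HJ}, Theorem \ref{thm:smooth} is obtained by adapting the iteration of Morrey-type estimates in \cite[Proposition 7.1]{GS}. We prove it directly, by bounding the $m$-th derivatives by a subcritical power of a maximal function. The device of choosing a radius in terms of the maximal function is Hedberg's \cite{Hedberg}. No result of \cite{HJ} or \cite{GS} is used.

Section \ref{sec:prelim} lists the textbook facts that we need. Section \ref{sec:EL} treats minimizers and two forms of the equation. Section \ref{sec:semi} concerns H\"older continuous solutions of semilinear systems, and Section \ref{sec:smooth} applies it to almost complex structures. The proof of H\"older continuity is in Section \ref{sec:holder} and does not depend on Section \ref{sec:semi}.

\section{Preliminaries}\label{sec:prelim}

We write $\partial^\beta$ and $D^k$ for ordinary derivatives in $\R^n$. Besides the Sobolev and Poincar\'e inequalities and Rellich's theorem, we use the following facts, in which $B$ is a ball.

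\begin{enumerate}
\item[(A)] \emph{Gagliardo--Nirenberg and Moser inequalities} (\cite{Nirenberg}, \cite[Chapter 13]{Taylor}). If $u\in W^{k,q}\cap L^\infty(B)$ with $1<q<\infty$, then $D^ju\in L^{kq/j}(B)$ for $1\leq j\leq k$. Multiplication is continuous on $W^{k,2}\cap L^\infty(B)$. If $v$ lies in this space and $F$ is smooth, then so does $F(x,v)$.

\item[(B)] \emph{Morrey's lemma} \cite[Chapter III]{Giaquinta}. Let $0<\alpha<1$ and $u\in W^{1,n}(B)$. If $\|Du\|_{L^n(B_r(x))}\leq Cr^\alpha$ for all $B_r(x)\subset B$, then $u\in C^{0,\alpha}_{loc}(B)$.

\item[(C)] \emph{The maximal theorem} \cite[Chapter I]{Stein}. Let $f\in L^p(B)$ with $1\leq p<\infty$, and let $\M f$ be the Hardy--Littlewood maximal function of its extension by zero. Then $\M f\in L^s(B)$ for $0<s<p$. Summing over dyadic annuli also gives
\begin{equation}\label{eq:dyadic}
\int_{B_r(x)}|x-y|^{k-n}|f(y)|\,dy\leq Cr^k\M f(x),\qquad k>0.
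\end{equation}

\item[(D)] \emph{Linear $L^2$ theory} \cite[Chapter 5]{Taylor}. Let $L$ be elliptic of order $2m$ with smooth coefficients. If $Lu\in W^{s,2}_{loc}$ with $s\in\mathbb Z$, then $u\in W^{s+2m,2}_{loc}$. On $M$, G\aa rding's inequality for $P^*P=(-\Delta)^m$ gives $\|T\|_{W^{m,2}}\leq C(\|PT\|_{L^2}+\|T\|_{L^2})$.
\end{enumerate}

For local computations we use coordinates and an \emph{orthonormal} frame of $TM$. Sections of $\operatorname{End}(TM)$ become matrix-valued functions, with $\langle X,Y\rangle=\operatorname{tr}(X^*Y)$. By \eqref{eq:constraint}, the matrix $J$ is skew and orthogonal. Hence $|J|^2=n$ and
\begin{equation}\label{eq:algebra}
|JX|=|X|,\qquad \langle X,[J,Y]\rangle=\langle XJ-JX,Y\rangle,\qquad \langle X,JYJ\rangle=\langle JXJ,Y\rangle .
\end{equation}
For odd $m$ the operator $P$ takes values in $n$-tuples of matrices, and products are taken componentwise. The connection coefficients enter $P$ only in terms of order less than $m$. So each component of the principal part of $P$ has \emph{scalar} coefficients.

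\section{Minimizers and the Euler--Lagrange equation}\label{sec:EL}

\begin{theorem}\label{thm:exist}
The functional $\E_m$ attains its infimum on $W^{m,2}(\J_g)$, and its minimizers are weakly $m$-harmonic.
\end{theorem}

\begin{proof}
A minimizing sequence is bounded in $W^{m,2}$, by (D) and $|J|^2=n$. A subsequence converges weakly and almost everywhere. The limit satisfies \eqref{eq:constraint} and is a minimizer by lower semicontinuity.

Let $J$ be any minimizer. For skew $T$, differentiating $\E_m(e^{-tT}Je^{tT})$ at $t=0$ gives \eqref{eq:weak}. For symmetric $T$ the integrand of \eqref{eq:weak} vanishes, because $P[J,T]$ is symmetric and $PJ$ is skew.
\end{proof}

\begin{lemma}\label{lem:EL}
If $J$ is weakly $m$-harmonic, then for every smooth section $S$ of $\operatorname{End}(TM)$,
\begin{align}
\int_M\big\langle PJ,\;P[J,S]-[PJ,S]\big\rangle\,dV&=0,\label{eq:conservation}\\
\int_M\big\langle PJ,\;P(S+JSJ)\big\rangle\,dV&=0.\label{eq:tangential}
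\end{align}
\end{lemma}

\begin{proof}
For skew $X$ we have $\langle X,[X,S]\rangle=\operatorname{tr}\big((X^*X-XX^*)S\big)=0$. Taking $X=PJ$ gives \eqref{eq:conservation}.

Every $T\in W^{m,2}\cap L^\infty$ is the $L^2$ limit of smooth sections $T_k$ that are bounded in $W^{m,2}\cap L^\infty$. By (A), the sequence $[J,T_k]$ is bounded in $W^{m,2}$, so it converges weakly to $[J,T]$. Thus \eqref{eq:weak} holds for such $T$. The choice $T=JS$ gives \eqref{eq:tangential}.
\end{proof}

The same approximation, with $S=JT$, leads from \eqref{eq:tangential} back to \eqref{eq:weak}. So it does not matter which of the three identities is taken as the definition.

\section{H\"older continuous solutions of semilinear systems}\label{sec:semi}

Let $n\geq2m$, let $\Omega\subset\R^n$ be open, and let $0<\alpha<1$. Throughout this section, $u\in C^{0,\alpha}\cap W^{m,2}(\Omega,\R^K)$ and $f_\gamma\in L^1_{loc}(\Omega,\R^K)$ satisfy
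\begin{equation}\label{eq:system}
\sum_{|\beta|=|\gamma|=m}\int a_{\beta\gamma}\,\partial^\beta u\,\partial^\gamma\varphi=\sum_{|\gamma|<m}\int f_\gamma\,\partial^\gamma\varphi\qquad\text{for all }\varphi\in C_0^\infty(\Omega).
\end{equation}
The $a_{\beta\gamma}$ are smooth scalar functions with $\sum a_{\beta\gamma}(x)\xi^{\beta+\gamma}=(h^{jk}(x)\xi_j\xi_k)^m$, where $(h^{jk})$ is smooth and positive definite.

\begin{lemma}\label{lem:pointwise}
Let $B\Subset\Omega$ be a ball. There is a constant $C$ such that, whenever $x$ is a Lebesgue point of $D^mu$ and $B_r(x)\subset B$,
\begin{equation}\label{eq:pointwise}
|D^mu(x)|\leq Cr^{\alpha-m}+C\int_{B_r(x)}\bigg(\frac{|D^mu(y)|}{|x-y|^{n-1}}+\sum_{|\gamma|<m}\frac{|f_\gamma(y)|}{|x-y|^{n-m+|\gamma|}}\bigg)dy .
\end{equation}
\end{lemma}

\begin{proof}
Take $x=0$ and let $L_0=(h^{jk}(0)\partial_j\partial_k)^m$. Up to a linear change of variables, $L_0$ has the fundamental solution $\Gamma=c|y|^{2m-n}$ if $n>2m$, and $\Gamma=c\log|y|$ if $n=2m$. Put $\Gamma_\varepsilon=\Gamma*\omega_\varepsilon$, where $\omega_\varepsilon$ is a standard mollifier supported in $B_\varepsilon$. For $l\geq1$,
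\[
|D^l\Gamma_\varepsilon(y)|\leq C_l|y|^{2m-n-l}\qquad\text{uniformly in }\varepsilon .
\]
Indeed, scaling reduces this to $\varepsilon=1$. It then holds for $|y|\geq2$ by the homogeneity of $D^l\Gamma$, and for $|y|\leq2$ because $\Gamma_1$ is smooth and the exponent is negative.

Let $\varepsilon<r/2$ and $|\sigma|=m$. Choose $\eta\in C_0^\infty(B_r)$ with $\eta=1$ on $B_{r/2}$ and $|D^k\eta|\leq C_kr^{-k}$, and set $\varphi=\eta\,\partial^\sigma\Gamma_\varepsilon$. Then $|D^k\varphi|\leq C|y|^{m-n-k}$ for $k\leq 2m$. We have $L_0\varphi=\partial^\sigma\omega_\varepsilon$ on $B_{r/2}$, and $|L_0\varphi|\leq Cr^{-m-n}$ elsewhere. Hence
\[
\sum\int a_{\beta\gamma}(0)\,\partial^\beta u\,\partial^\gamma\varphi=(-1)^m\int\big(u-u(0)\big)L_0\varphi=\int\omega_\varepsilon\,\partial^\sigma u+O(r^{\alpha-m}).
\]
By \eqref{eq:system}, the left side equals
\[
\sum\int\big(a_{\beta\gamma}(0)-a_{\beta\gamma}\big)\partial^\beta u\,\partial^\gamma\varphi+\sum\int f_\gamma\,\partial^\gamma\varphi .
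\]
Since $|a_{\beta\gamma}(0)-a_{\beta\gamma}(y)|\leq C|y|$, this is bounded by the integral term in \eqref{eq:pointwise}. Now let $\varepsilon\to0$.
\end{proof}

\begin{theorem}\label{thm:semi}
Suppose that $f_\gamma=F_\gamma(x,u,\dots,D^mu)$ with $F_\gamma$ smooth, and that
\begin{equation}\label{eq:growth}
|f_\gamma|\leq CH^{2m-|\gamma|},\qquad\text{where}\quad H=1+\sum_{j=1}^m|D^ju|^{1/j}.
\end{equation}
Then $u$ is smooth.
\end{theorem}

\begin{proof}
Fix balls $B'\Subset B\Subset\Omega$ and let $r_0=\operatorname{dist}(B',\partial B)$. By (A), $H^{2m}\in L^1(B)$. So $G=(\M(H^{2m}))^{1/2m}$ satisfies $1\leq G<\infty$ almost everywhere in $B$. H\"older's inequality gives $\M(H^s)\leq G^s$ for $0<s\leq2m$. We insert \eqref{eq:growth} and $|D^mu|\leq H^{m+1}$ into \eqref{eq:pointwise} and apply \eqref{eq:dyadic}. For almost every $x\in B'$ and all $r\leq r_0$, this gives
\[
|D^mu(x)|\leq Cr^{\alpha-m}+C\sum_{k=1}^m r^kG(x)^{m+k}.
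\]
Take $\delta=\alpha/(m+1)$ and $r=r_0G(x)^{-1-\delta}$. As $(m-\alpha)(1+\delta)\leq m-\alpha+m\delta=m-\delta$, we obtain
\begin{equation}\label{eq:gain}
|D^mu|\leq CG^{m-\delta}\qquad\text{almost everywhere in }B'.
\end{equation}

Suppose that $D^mu\in L^q_{loc}(\Omega)$ for some $q\geq2$. Then $H^{2m}\in L^{q/2}(B)$ by (A), and $G\in L^s(B)$ for all $s<mq$ by (C). Since the balls were arbitrary, \eqref{eq:gain} gives $D^mu\in L^p_{loc}(\Omega)$ for all $p<\frac{m}{m-\delta}\,q$. Iterating from $q=2$, we find that $D^mu$ and the $f_\gamma$ lie in $L^q_{loc}$ for every finite $q$. H\"older's inequality in \eqref{eq:pointwise}, with $r=r_0$ and $q>n$, now shows that $u\in W^{m,\infty}_{loc}$.

Finally, let $L=\sum\partial^\gamma a_{\beta\gamma}\partial^\beta$. If $u\in W^{m+k,2}_{loc}$ for some $k\geq0$, then $f_\gamma\in W^{k,2}_{loc}$ by (A). Thus $Lu\in W^{k+1-m,2}_{loc}$, and $u\in W^{m+k+1,2}_{loc}$ by (D). By induction, $u$ is smooth.
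\end{proof}

\section{H\"older regularity in the critical dimension}\label{sec:holder}

\begin{theorem}\label{thm:holder}
Let $m\geq2$ and $n=2m$. Then every weakly $m$-harmonic $J\in W^{m,2}(\J_g)$ is H\"older continuous.
\end{theorem}

\subsection{The equation on a small ball}

Fix $p\in M$. Use normal coordinates at $p$ and the associated radially parallel orthonormal frame. For $\rho\leq1$ less than half the injectivity radius, rescale $B_\rho$ to the unit ball $B$. After multiplying $P$ and $dV$ by powers of $\rho$, we have
\begin{equation}\label{eq:metric}
P=P_0+\sum_{|\beta|\leq m}b_\beta\,\partial^\beta,\qquad dV=(1+b)\,dx,\qquad |b_\beta|+|b|\leq C\rho .
\end{equation}
Here $P_0$ is the Euclidean version of $P$, and the $b_\beta$ with $|\beta|=m$ are scalar. In this section, constants depend only on $(M,g)$, and not on $p$ or $\rho$.

For $\Omega\subset\R^{2m}$ define
\[
E(v,\Omega)=\bigg(\sum_{k=1}^m\Big(\int_\Omega|D^kv|^{2m/k}\Big)^{k}\bigg)^{1/2m}.
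\]
This is comparable to $\sum_k\|D^kv\|_{L^{2m/k}(\Omega)}$ and invariant under dilations. Its $2m$-th power is superadditive in $\Omega$. We abbreviate $E=E(J,B)$ and \emph{assume that $E\leq1$}.

Write $\|v\|$ for the norm of $W^{m,2}(B)$. The symbol $O(t)$ denotes a number of size at most $Ct$, or a function with $L^2(B)$ norm at most $Ct$. We use three inequalities:
\begin{align}
E(v,B)+\|v\|_{L^{2m}(B)}&\leq C\|v\|,\label{eq:sobolev}\\
|D^kv|\,|D^{m-k}w|&=O\big(E(v,B)\,E(w,B)\big)&&\text{for }0<k<m,\label{eq:product}\\
\|v\|&\leq C\|P_0v\|_{L^2(B)}&&\text{for }v\in W^{m,2}_0(B).\label{eq:coercive}
\end{align}
The first is Sobolev's inequality and the second is H\"older's. The third follows from Poincar\'e's inequality and Plancherel's theorem.

\begin{lemma}\label{lem:orthogonal}
For every matrix-valued $S\in W_0^{m,2}(B)$,
\[
\Big|\int_B\langle JP_0J,P_0S\rangle\,dx\Big|\leq C(E^2+\rho)\|S\| .
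\]
\end{lemma}

\begin{proof}
We may assume that $S\in C_0^\infty(B)$ and $\|S\|=1$. We claim that
\[
P[J,S]-[PJ,S]=[J,P_0S]+O(E+\rho).
\]
Apply the Leibniz rule to the principal part of $P$. The terms with all $m$ derivatives on $J$ cancel, because the coefficients are scalar. The terms with all $m$ derivatives on $S$ give $[J,P_0S]+O(\rho)$. The mixed terms are $O(E)$ by \eqref{eq:product}. The lower order part of $P$ contributes at most $C\rho\sum_{j+k<m}|D^jJ||D^kS|$, which is $O(\rho)$ by \eqref{eq:sobolev} and H\"older's inequality. This proves the claim.

Since $PJ=P_0J+O(\rho)$ and $P_0J=O(E)$, it follows from \eqref{eq:conservation} and \eqref{eq:algebra} that
\[
\int_B\big\langle (P_0J)J-JP_0J,\;P_0S\big\rangle\,dx=\int_B\langle P_0J,[J,P_0S]\rangle\,dx=O(E^2+\rho).
\]
Finally, $P_0(J^2)=0$ and \eqref{eq:product} give $(P_0J)J=-JP_0J+O(E^2)$.
\end{proof}

\subsection{The test function}

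\begin{lemma}\label{lem:primitive}
Let $u\in W^{m,2}(B)$ be matrix-valued with compact support in $B$. Then there is $T\in W^{m,2}(B)$ with
\[
\|T\|\leq C\|u\|,\qquad P_0T=JP_0u+O(E\|u\|).
\]
\end{lemma}

\begin{proof}
Assume that $\|u\|=1$. Set $A_j=J\partial_ju$, extended by zero to $\R^n$, and
\[
F_{jk}=\partial_jA_k-\partial_kA_j=\partial_jJ\,\partial_ku-\partial_kJ\,\partial_ju .
\]
Since $m\geq2$, the Leibniz rule and \eqref{eq:product} give
\begin{equation}\label{eq:A}
D^{m-1}A=JD^mu+O(E),\qquad D^{m-2}F=O(E).
\end{equation}
In particular $\|A\|_{W^{m-1,2}(\R^n)}\leq C$, by Poincar\'e's inequality.

Let $DT$ be the gradient part of $A$; that is, define $\widehat T=-i|\xi|^{-2}\sum_j\xi_j\widehat A_j$. We have $|\widehat A|\leq C\|A\|_{L^1}\leq C$, and $|\xi|^{-2}$ is locally integrable because $n\geq4$. Hence $\|T\|_{W^{m,2}(\R^n)}\leq C$. By Lagrange's identity,
\[
|\xi|^2\,|\widehat A-\widehat{DT}|^2=|\xi|^2|\widehat A|^2-\Big|\sum_j\xi_j\widehat A_j\Big|^2=\sum_{j<k}|\widehat F_{jk}|^2 .
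\]
Multiplying by $|\xi|^{2m-4}$ and integrating, we get $\|D^{m-1}(A-DT)\|_{L^2}\leq C\|D^{m-2}F\|_{L^2}$. With \eqref{eq:A}, this gives $D^mT=JD^mu+O(E)$, and the lemma follows.
\end{proof}

\subsection{Decay of the energy}

\begin{lemma}\label{lem:decay}
There are constants $\kappa\in(0,1)$ and $\theta\in(\frac12,1)$ such that $E\leq\kappa$ implies
\[
E(J,B_{1/2})\leq\theta E+\rho/\kappa .
\]
\end{lemma}

\begin{proof}
Let $U=B\setminus\overline{B}_{1/2}$, and put $E_1=E(J,B_{1/2})$ and $E_2=E(J,U)$. Then $E_1^{2m}+E_2^{2m}\leq E^{2m}$. Fix $\eta\in C_0^\infty(B)$ with $\eta=1$ on $B_{1/2}$. Let $\lambda$ be the mean of $J$ over $U$, and set $u=\eta(J-\lambda)$. Poincar\'e's inequality on $U$ gives $\|u\|_{W^{m,2}(U)}\leq CE_2$. By \eqref{eq:sobolev} and \eqref{eq:coercive},
\begin{equation}\label{eq:E1}
E_1\leq C\|u\|\leq C\big(\|P_0J\|_{L^2(B_{1/2})}+E_2\big)\leq CE .
\end{equation}

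Take $T$ from Lemma \ref{lem:primitive} and let $S=\eta T$. Then $\|S\|\leq CE$, and $P_0S=JP_0J+O(E^2)$ on $B_{1/2}$. Since $|JP_0J|=|P_0J|$, Lemma \ref{lem:orthogonal} gives
\begin{align*}
\int_{B_{1/2}}|P_0J|^2&=\int_B\langle JP_0J,P_0S\rangle-\int_U\langle JP_0J,P_0S\rangle+O(E^3)\\
&\leq CE\,(E^2+\rho+E_2).
\end{align*}
Combining this with \eqref{eq:E1} and $E_2\leq E$, we find a constant $C_0\geq1$ such that
\begin{equation}\label{eq:hole}
E_1^2\leq C_0E\,(E^2+\rho+E_2).
\end{equation}

Put $\kappa=1/(12C_0)$ and $\theta=(1-\kappa^{2m})^{1/2m}$, and suppose that $E\leq\kappa$. If $E_2\geq\kappa E$, then $E_1\leq\theta E$ by superadditivity. If $\rho\geq\kappa E$, then $E_1\leq E\leq\rho/\kappa$. Otherwise \eqref{eq:hole} gives $E_1^2\leq3C_0\kappa E^2=E^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Return to the unscaled coordinates and frame at $p$, and let $\phi_p(r)=E(J,B_r)$. We have $|D^kJ|\leq C\sum_{j\leq k}|\nabla^jJ|$, and the right side belongs to $L^{2m/k}(M)$. By absolute continuity of the integral, there is $r_0>0$ such that $\phi_p(r)\leq\kappa$ for all $p\in M$ and all $r\leq r_0$. Lemma \ref{lem:decay} then gives
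\[
\phi_p(r/2)\leq\theta\phi_p(r)+r/\kappa,\qquad r\leq r_0 .
\]
Choose $N$ with $N(\theta-\frac12)=1/\kappa$. The increasing function $\psi(r)=\phi_p(r)+Nr$ satisfies $\psi(r/2)\leq\theta\psi(r)$. Therefore $\psi(r)\leq C(r/r_0)^\alpha$, where $\alpha=\log_2(1/\theta)\in(0,1)$. Since $|\nabla J|\leq C(|DJ|+1)$, we conclude that
\[
\|\nabla J\|_{L^n(B_r(p))}\leq C(r/r_0)^\alpha\qquad\text{for all }p\in M,\ r\leq r_0 .
\]
Morrey's lemma (B), applied in any fixed chart and frame, shows that $J\in C^{0,\alpha}$.
\end{proof}

\section{Higher regularity}\label{sec:smooth}

\begin{theorem}\label{thm:smooth}
Let $m\geq1$ and $n\geq2m$. If $J\in W^{m,2}(\J_g)$ is weakly $m$-harmonic and H\"older continuous, then $J$ is smooth.
\end{theorem}

\begin{proof}
We show that \eqref{eq:tangential} is a system to which Theorem \ref{thm:semi} applies. Work in a chart with an orthonormal frame, and let $S$ have compact support there. Consider polynomials with smooth coefficients in the entries of $J,DJ,\dots,D^mJ$. We say that such a polynomial has \emph{weight at most $w$} if each of its monomials contains at most $w$ derivatives in total. As $J$ is bounded, it is then bounded by $CH^w$, with $H$ as in \eqref{eq:growth} for $u=J$.

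Call an expression \emph{admissible} if it has the form $\sum_{|\gamma|<m}\int\langle f_\gamma,\partial^\gamma S\rangle\,dx$, where the entries of $f_\gamma$ are such polynomials of weight at most $2m-|\gamma|$. Write $\equiv$ for equality up to admissible expressions.

When \eqref{eq:tangential} is expanded by the Leibniz rule, each term contains at most $2m$ derivatives in total, and at most $m$ on any one factor. A term with fewer than $m$ derivatives on $S$ is admissible. A term with $m$ derivatives on $S$ and no factor $D^mJ$ becomes admissible after one integration by parts. This integration is legitimate by (A), since the differentiated coefficient has weight at most $m+1\leq2m$. Thus, if $P'$ is the principal part of $P$, then \eqref{eq:algebra} gives
\[
0\equiv\int\big\langle P'J,\;P'S+J(P'S)J\big\rangle\,dV=\int\big\langle P'J+J(P'J)J,\;P'S\big\rangle\,dV .
\]
Because $P'(J^2)=0$, the difference
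\[
J(P'J)J-P'J=\big(JP'J+(P'J)J\big)J
\]
equals a polynomial of weight at most $m$ that does not involve $D^mJ$. Hence
\[
\int\langle P'J,P'S\rangle\,dV\equiv0 .
\]
The coefficients of $P'$ are scalar, and its symbol has squared length $(g^{jk}\xi_j\xi_k)^m$. So the entries of $J$ satisfy \eqref{eq:system} and \eqref{eq:growth}, with $h^{jk}=(\det g)^{1/2m}g^{jk}$. By Theorem \ref{thm:semi}, $J$ is smooth.
\end{proof}

Theorems \ref{thm:holder} and \ref{thm:smooth} together show that, for every $m\geq2$, all weakly $m$-harmonic almost complex structures on $M^{2m}$ are smooth. In particular, so are the minimizers of Theorem \ref{thm:exist} in this dimension.

\end{document}
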